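\documentclass[a4paper,11pt]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,hyperref}

\newcommand{\K}{\mathbb{K}}
\newcommand{\GSA}{\mathsf{GSA}_\K}
\newcommand{\ALR}{\mathsf{AffLagRel}_\K}
\newcommand{\ACR}{\mathsf{AffCoIsotRel}_\K}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\ax}[1]{\textsc{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\T}{\mathsf{T}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{\bfseries Graphical Symplectic Algebra by Change of Variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Booth, Carette and Comfort that graphical symplectic algebra presents the $\dagger$-compact prop of affine Lagrangian relations over any field. When grey spiders are read as variables, every diagram becomes a formal integral of a quadratic expression. We derive from the axioms that \emph{a bound variable can be rescaled and translated}. The semantics then selects coordinates in which all bound variables can be integrated out. The proof uses no scalable notation, no reduced AP-form and no earlier completeness theorem. The linear and coisotropic versions follow.
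\end{abstract}

\section{Introduction}

A presentation of a category of processes is complete when two diagrams with the same meaning can always be rewritten into each other. The usual proof rewrites every diagram to a canonical one, and then shows that distinct canonical diagrams have distinct meanings. Much of that work can be avoided if the common meaning of the two diagrams is allowed to guide the rewriting.

\paragraph{Graphical symplectic algebra}\ \newline
Affine Lagrangian relations describe linear electrical networks and, over odd prime fields, stabiliser circuits up to scalars \cite{CK}. Booth, Carette and Comfort \cite{BCC} introduced a language $\GSA$ of spiders and boxes, and proved that it presents these relations over every field $\K$. Their proof builds a calculus of thick wires and matrix-labelled spiders on top of graphical affine algebra \cite{GAA}. With the help of twenty-eight auxiliary lemmas, it passes from graph-like diagrams to AP-form and then to reduced AP-form, which is shown to be unique. Fullness is imported from \cite{CK}.

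\paragraph{Completeness by normal forms}\ \newline
The same pattern is standard for the stabiliser ZX-calculus. Backens \cite{Bac} and Booth and Carette \cite{BC} compare reduced graph states with local Clifford operators. Po\'or et al.\ \cite{Poor} shortened the argument for odd primes by means of the reduced AP-form. The recent extension with delays by Comfort and de Felice \cite{CdF} again uses local complementation, pivoting and a unique normal form.

\paragraph{Diagrams as integrals}\ \newline
Quantum circuits can also be written as sums over paths and simplified by eliminating summation variables \cite{Amy,Vil}. The link with string diagrams is known \cite{LWK,Vil}, and de Beaudrap and East \cite{dBE} check qudit rewrite rules by evaluating discrete integrals. Over a general field there is no integral to evaluate. The notation still makes sense, but each of its laws has to be derived from the axioms.

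\paragraph{Our contribution}\ \newline
We derive the law of change of variables from the axioms, after four short lemmas. The reason this is easy is that the bialgebra rule lets us substitute into a product one factor at a time, and only two kinds of factor occur. Matrix-labelled spiders and the inductions on their size are therefore unnecessary.

We then apply Fourier transforms to some outputs, so that the \emph{semantics} becomes the graph of a function. In these coordinates every internal spider can be removed, and the diagram that remains can be read off from the function. This replaces the AP-form, its reduction, its uniqueness and the separate proof of fullness. The argument works in every characteristic.

The axioms of \cite{BCC} are pictures, and we work with a transcription into formulas. Appendix~\ref{app:axioms} explains how it was obtained, and why one scalar equation in it cannot be left out.

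\paragraph{Structure of paper}\ \newline
Section~\ref{sec:lang} sets up the notation. Section~\ref{sec:lag} gives the presentation and the main result, theorem~\ref{thm:main}. Section~\ref{sec:coiso} treats coisotropic relations. Appendix~\ref{app:axioms} discusses the axioms, and appendix~\ref{app:proofs} contains the technical lemmas and all deferred proofs.

\section{Graphical languages}
\label{sec:lang}

\subsection{String diagrams}

A \emph{prop} is a strict symmetric monoidal category whose objects are the natural numbers. Our props are \emph{compact}: they have a symmetric cup and cap, so bending wires identifies arrows $m\to n$ with \emph{states} $0\to m+n$. A morphism of compact props is thus an isomorphism as soon as it is bijective on states. A generator is \emph{flexsymmetric} if, as a state, it is unchanged by permuting its legs.

\subsection{Spiders as variables}

Suppose that a compact prop has a flexsymmetric \emph{grey spider} of each arity, with two properties. The two-legged spider is a plain wire. A connected network of grey spiders and plain wires, loops included, equals the single spider with the same external legs. We can then use the usual variable notation for hypergraph categories \cite{FS}.

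\begin{definition}
An \emph{atom} is an expression $f(x_1,\dots,x_k)$, where $f$ is a state with $k$ legs and the $x_i$ are variables. The atom given by the cup is written $[x=y]$. \emph{Formulas} are built from atoms by products and by binders $\int_y$. The empty product is $1$.

Given a list of $n$ distinct variables containing its free variables, a formula denotes the following state $0\to n$. Draw a grey spider for each variable, with one output if the variable is in the list and none if it is bound. Then draw each atom, and plug its legs into the spiders of its arguments.
\end{definition}

Every state built from given generators is denoted by a formula in those generators: use one variable per wire. Merging grey spiders gives the following rules, which we use without comment.
\begin{itemize}
\item Products are associative and commutative. Bound variables can be renamed, and binders commute with each other and with factors not containing their variable.
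\item $\int_y[x=y]\,F(y)=F(x)$ and $[x=x]=1$.
\item An equation remains true if both sides are multiplied by a formula, if a variable is bound on both sides, or if two variables are identified.
\end{itemize}
The symbol $\int$ is only syntax. For example, $\int_y1$ is the grey spider with no legs.

\section{Affine Lagrangian relations}
\label{sec:lag}

\subsection{Symplectic algebra and quadratic expressions}

Fix any field $\K$. Give $\K^{2n}$ the \emph{momenta} $z_i$, the \emph{positions} $x_i$ and the form
\[\omega\big((z,x),(z',x')\big)=z\cdot x'-x\cdot z'.\]
A linear subspace $L$ is \emph{Lagrangian} if $L^\omega=L$, in which case $\dim L=n$. It is \emph{coisotropic} if $L^\omega\subseteq L$. An affine subspace has one of these properties if it is empty or its direction space has the property.

\begin{definition}
The arrows $m\to n$ of $\ALR$ are the affine Lagrangian subspaces of $(\K^{2m},-\omega)\oplus(\K^{2n},\omega)$, composed as relations \cite{Wei,CK}. The cup consists of the pairs $((z,x),(-z,x))$, and the dagger is the relational converse. The prop $\ACR$ is defined in the same way from coisotropic subspaces.
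\end{definition}

To include characteristic two, we use a divided square $x^{[2]}$ in place of $x^2/2$.

\begin{definition}
A \emph{quadratic expression} is a pair of a symmetric matrix $S$ and a vector $a$, written
\[q=\sum_i a_ix_i+\sum_iS_{ii}\,x_i^{[2]}+\sum_{i<j}S_{ij}\,x_ix_j.\]
Its \emph{gradient} is the map $x\mapsto Sx+a$, which determines $q$. We write $\partial_{x_i}q$ for the components of the gradient, and call $q$ \emph{homogeneous} if $a=0$. Substituting $Mx+v$ for $x$ gives the pair $(M^\T SM,\;M^\T(Sv+a))$.
\end{definition}

Substitutions compose. In practice, one computes them by dropping constants and expanding with
\[(u+v)^{[2]}=u^{[2]}+uv+v^{[2]},\qquad(\lambda u)^{[2]}=\lambda^2u^{[2]},\qquad u\,u=2u^{[2]}.\]

\subsection{Generators and equations}

\begin{definition}[after \cite{BCC}]
\label{def:gsa}
The compact prop $\GSA$ has three families of flexsymmetric generators: grey spiders and white spiders of every arity, with phases $(a,b)\in\K^2$, and two-legged boxes $H_c$, with $c\in\K$. Connected grey spiders merge and add their phases, plain loops on them disappear, and the two-legged grey spider of phase $(0,0)$ is a wire. The grey spiders of phase $(0,0)$ can therefore serve as variables.

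Write $G_{a,b}$ for the one-legged grey spider and $W_{a,b}$ for a white spider. Put
\[W=W_{0,0},\qquad\delta_a(x)=W_{a,0}(x),\qquad O=\textstyle\int_sG_{1,0}(s).\]
The equations are the following, for $a,b,c,d\in\K$, $\lambda,\mu\in\K^*$ and $n\geq0$:
\begin{align}
&G_{a,b}(x)\,G_{c,d}(x)=G_{a+c,b+d}(x),\qquad G_{0,0}(x)=1\tag{\ax{Fusion}}\\
&\textstyle\int_tW(x,t)\,W(t,y)=[x=y]\tag{\ax{Id}}\\
&\textstyle\int_tG_{a,b}(t)\prod_{i=1}^nH_\lambda(t,x_i)=W_{-a/\lambda,\,b/\lambda^2}(x_1,\dots,x_n)\tag{\ax{Colour}}\\
&W(x,y,u)\,W(x,y,v)=W(x,y,u)\,[u=v]\tag{\ax{Bigebra}}\\
&\delta_a(u)\,\delta_a(v)=\delta_a(u)\,[u=v]\tag{\ax{Copy}}\\
&\textstyle G_{0,c}(x)\,G_{0,c}(y)\int_uW(x,y,u)\,G_{0,-c}(u)=H_c(x,y)\tag{\ax{Box}}\\
&\textstyle\int_{u,v}H_\lambda(x,u)\,H_1(u,v)\,H_\mu(v,y)=H_{-\lambda\mu}(x,y)\tag{\ax{Times}}\\
&H_a(x,y)\,H_b(x,y)=H_{a+b}(x,y)\tag{\ax{Plus}}\\
&\textstyle\int_x\delta_a(x)\,G_{b,c}(x)=\int_x1=\int_xG_{0,\lambda}(x)=1\tag{\ax{One}}\\
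&O\,\delta_0(x)=O\tag{\ax{Zero}}
\end{align}
The dagger reflects a diagram and changes its labels: grey $(a,b)$ to $(-a,-b)$, white $(a,b)$ to $(a,-b)$, and $H_c$ to $H_{-c}$.
\end{definition}

\begin{definition}
\label{def:sem}
The interpretation $\sem-$ sends the generators, viewed as states, to these subspaces:
\begin{align*}
\text{grey }(a,b):&\quad\text{for some }t,\ \text{ all }x_i=t\ \text{ and }\ \textstyle\sum_iz_i=bt-a;\\
\text{white }(a,b):&\quad\text{for some }t,\ \text{ all }z_i=t\ \text{ and }\ \textstyle\sum_ix_i+bt=a;\\
H_c:&\quad z_1=-cx_2\ \text{ and }\ z_2=-cx_1.
\end{align*}
\end{definition}

This is the interpretation of \cite{BCC} with the inputs bent into outputs. As an arrow $1\to1$, the box $H_1$ is the Fourier transform $(z,x)\mapsto(-x,z)$.

To a quadratic expression $q=(S,a)$ we associate the formula
\[e(q)=\prod_iG_{-a_i,\,S_{ii}}(x_i)\prod_{i<j,\ S_{ij}\neq0}H_{-S_{ij}}(x_i,x_j).\]
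It should be thought of as the exponential of $q$.

\begin{proposition}
\label{prop:sound}
The interpretation is a morphism of compact props $\GSA\to\ALR$, and it sends the dagger of each generator to the converse relation. For tuples of variables $x$ and $y$,
\begin{equation}
\label{eq:stat}
\textstyle\sem{\int_ye(q(x,y))}=\big\{(\partial_xq(x,y),\,x)\ \big|\ \partial_yq(x,y)=0\big\}.
\end{equation}
\end{proposition}

\subsection{Change of variables}
\label{ssec:change}

The next two propositions say that diagrams are formal integrals, and that they obey the expected substitution rule.

\begin{proposition}
\label{prop:form}
Every state of $\GSA$ equals $\int_ye(q(x,y))$ for some tuple $y$ and some quadratic expression $q$.
\end{proposition}

\begin{proposition}[Change of variables]
\label{prop:change}
Let $y$ be a single variable, $w$ a tuple of other variables, $\ell(w)$ an affine form and $\lambda\in\K^*$. For every quadratic expression $q$, the following holds in $\GSA$:
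\[\textstyle\int_ye\big(q(y,w)\big)=\int_ye\big(q(\lambda y+\ell(w),\,w)\big).\]
\end{proposition}

\subsection{Completeness}
\label{ssec:complete}

There is only one way in which a bound variable can resist elimination: it may impose a constraint on the output positions. If the semantics has no such constraint, all bound variables can be removed.

\begin{proposition}
\label{prop:elim}
Let $D:0\to n$ be a state such that every $x\in\K^n$ is the position of some point of $\sem D$. Then $D=e(q)$ for a quadratic expression $q$ in the outputs alone.
\end{proposition}

A classical lemma shows that this hypothesis can always be arranged for a nonempty relation.

\begin{lemma}
\label{lem:chart}
Let $L\subseteq\K^{2n}$ be a nonempty affine Lagrangian subspace. There are a tensor product $F:n\to n$ of identities and boxes $H_1$, and a quadratic expression $q=(S,a)$, such that
\[\sem F\circ L=\{(Sx+a,\,x)\mid x\in\K^n\}=\sem{e(q)}.\]
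\end{lemma}

The empty relation is handled by one more change of variables.

\begin{proposition}
\label{prop:empty}
If $D:0\to n$ has empty semantics, then $D$ is the state $0\to n$ denoted by the formula $O$.
\end{proposition}

\begin{theorem}[Booth--Carette--Comfort]
\label{thm:main}
For every field $\K$, the interpretation $\sem-:\GSA\to\ALR$ is an isomorphism of $\dagger$-compact props.
\end{theorem}

\begin{proof}
We show that each affine Lagrangian subspace $L\subseteq\K^{2n}$ is the interpretation of exactly one state. If $L$ is empty, this follows from $\sem O=\emptyset$ and proposition~\ref{prop:empty}.

Otherwise, take $F$ and $q$ from lemma~\ref{lem:chart}. The diagram $F$ is invertible by lemma~\ref{lem:inverse}, and $F^{-1}\circ e(q)$ has semantics $L$. Now let $D$ be any state with semantics $L$. Proposition~\ref{prop:elim} applies to $F\circ D$ and gives $F\circ D=e(q')$. By \eqref{eq:stat}, $q'$ and $q$ have the same gradient, so $q'=q$. Hence $D=F^{-1}\circ e(q)$.

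The interpretation is therefore an isomorphism of compact props. By proposition~\ref{prop:sound}, the dagger of definition~\ref{def:gsa} corresponds under it to the relational converse.
\end{proof}

\begin{corollary}
\label{cor:linear}
Restrict all phases to the form $(0,b)$, and drop the equations involving other phases. The resulting prop presents the linear Lagrangian relations.
\end{corollary}

\begin{proof}
The same proof applies. All quadratic expressions are now homogeneous, all substitutions are linear, $\delta_a$ occurs only with $a=0$, and the empty case does not arise.
\end{proof}

\paragraph{A note on attribution}\ \newline
The language and the theorem belong to Booth, Carette and Comfort \cite{BCC}. Proposition~\ref{prop:form} is their graph-like form, which comes from Duncan et al.\ \cite{DKPW}. Equation~\eqref{eq:stat} is the linear case of the description of Lagrangian submanifolds by phase functions \cite{Hor}.

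The three cases in the proof of proposition~\ref{prop:elim} are analogues of Amy's path-sum rules $\omega$, HH and Elim \cite{Amy}. Vilmart \cite{Vil} proved Clifford completeness for such rules, together with rules that change variables. In ZX terms, the first two cases correspond to local complementation and pivoting.

Lemma~\ref{lem:chart} is the familiar existence of a transverse coordinate Lagrangian subspace \cite{Arn}. Over $\mathbb F_2$ it underlies the reduction of stabiliser states to graph states \cite{VDD}. Moving a state into a convenient position by an invertible diagram is also a known device for qubits; compare \cite[\S6.5]{vdW}. The reduction of the affine case to the homogeneous one follows the idea of \cite{GAA}.

What we add is the direct derivation of proposition~\ref{prop:change} from the axioms over any field, and the short route from there to the theorem.

\section{Affine coisotropic relations}
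\label{sec:coiso}

Booth et al.\ extend their presentation by the discard construction of Carette et al.\ \cite{CJPV}, building on work of Comfort \cite{Com}. Recall that an arrow $V$ is an \emph{isometry} if $V^\dagger\circ V=\id$.

\begin{definition}
The prop $\GSA^{\mathrm{disc}}$ is obtained from $\GSA$ by adding a generator $d:1\to0$, with the equations $d^{\otimes n}\circ V=d^{\otimes m}$ for all isometries $V:m\to n$ of $\GSA$. The dagger of $d$ is its transpose $d^\T:0\to1$, and $\sem d$ is the whole plane $\K^2$.
\end{definition}

Here too it helps to choose coordinates first. Once they are chosen, the part of a diagram that gets discarded is itself an isometry.

\begin{theorem}[Booth--Carette--Comfort]
\label{thm:coiso}
The interpretation $\GSA^{\mathrm{disc}}\to\ACR$ is an isomorphism of $\dagger$-compact props. The same holds for the linear versions of both props.
\end{theorem}

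\appendix

\section{Axiom table}
\label{app:axioms}

Definition~\ref{def:gsa} follows the flexsymmetric presentation of \cite[appendix A.1]{BCC}, in which multipliers are composites of boxes. It keeps the names of the rules. The formulas were reconstructed from that paper's interpretation, its soundness calculations and its uses of each rule. They have not been checked against the drawn axiom table itself. For comparison, they describe the following pictures.

\begin{center}
\begin{tabular}{lp{11.3cm}}
\ax{Fusion}&Connected grey spiders merge, and plain loops vanish.\\
\ax{Id}&A two-legged grey spider is a wire. So are two antipodes in series, a rule inherited from graphical affine algebra.\\
\ax{Colour}&A grey spider with equal invertible boxes on all legs is white.\\
\ax{Bigebra}&The complete bipartite graph on two grey and two white spiders contracts to one white and one grey spider.\\
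\ax{Copy}&A grey spider copies a white state of phase $(a,0)$.\\
\ax{Box}&A box is a white spider with a grey leaf, placed between two grey phases. The label may be $0$.\\
\ax{Times}&Boxes $\lambda$, $1$, $\mu$ in series give the box $-\lambda\mu$.\\
\ax{Plus}&Parallel boxes between two grey spiders add their labels.\\
\ax{One}&The three listed scalars equal the empty diagram.\\
\ax{Zero}&Beside the scalar $O$, the white state equals the grey state.
\end{tabular}
\end{center}

Further sound axioms, such as white fusion, may be added without affecting theorem~\ref{thm:main}. The cup and the dagger are those forced by this presentation, where the cup is a grey spider and the dagger inverts the Fourier transform. The formulas printed for them in \cite[\S4.1]{BCC} place the signs differently.

\begin{remark}
We count the Gauss scalar $\int_xG_{0,\lambda}(x)=1$ as part of \ax{One}. However that rule is drawn, the theorem needs this equation, and it does not follow from the others in definition~\ref{def:gsa}.

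To see this, let $\K=\mathbb F_p$ with $p$ odd, and put $\zeta=e^{2\pi i/p}$. Read $\int$ as a sum over $\mathbb F_p$, set $G_{a,b}(x)=\zeta^{bx^2/2-ax}$ and $H_c(x,y)=\zeta^{-cxy}$, and define the white spiders by \ax{Colour}. All the other equations hold up to factors in the group $\Gamma=\mathbb R_{>0}\cdot\langle\zeta\rangle$. But the Gauss sums for a square and a non-square $\lambda$ are nonzero and differ by the factor $-1\notin\Gamma$.
\end{remark}

\section{Proofs}
\label{app:proofs}

\subsection{Proof of soundness}

\begin{proof}[Proof of proposition~\ref{prop:sound}]
By inspection, the three families in definition~\ref{def:sem} are Lagrangian and symmetric in their legs. The grey rules hold because the momenta at the two ends of a wire cancel. In terms of states, taking the converse negates all momenta, and this changes the labels as the dagger prescribes.

Under the interpretation, a product of formulas equates positions and adds momenta. The binder $\int_y$ imposes $z_y=0$ and forgets $y$. Each factor of $e(q)$ contributes the gradient of its own terms, which gives \eqref{eq:stat}. It also gives \ax{Fusion} and \ax{Plus}. The remaining equations are checked as follows.
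\begin{itemize}
\item \ax{Id}: both sides say $x=y$ and $z_x+z_y=0$.
\item \ax{Colour}: the left side says $z_i=-\lambda t$ and $bt-a=\lambda\sum x_i$. Put $t'=-\lambda t$.
\item \ax{Bigebra}: both sides say $u=v=-x-y$ and $z_x=z_y=z_u+z_v$.
\item \ax{Copy}: both sides say $u=v=a$.
\item \ax{Box}: on the left, $u=-x-y$ and the white spider has momentum $cu$. So $z_x=cx+cu=-cy$, and likewise $z_y=-cx$.
\item \ax{Times}: on the left, $u=-\mu y$ and $v=-\lambda x$. So $z_x=\lambda\mu y$ and $z_y=\lambda\mu x$.
\item The scalars in \ax{One} are nonempty, and both sides of \ax{Zero} are empty.\qedhere
\end{itemize}
\end{proof}

\subsection{Proofs of section~\ref{ssec:change}}

Let $R(u)$ be either $\delta_a(u)$ or $W(x,y,u)$. By \ax{Copy} or \ax{Bigebra}, we have $R(u)R(v)=R(u)[u=v]$. Multiplying by any formula $F(v)$ and binding $v$ gives
\begin{equation}
\label{eq:subst}
\textstyle R(u)\,F(u)=R(u)\int_vR(v)\,F(v).
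\end{equation}
So, in the presence of $R(u)$, the variable $u$ can be removed from a product one factor at a time.

\begin{lemma}
\label{lem:inverse}
For $\lambda\neq0$, the boxes $H_\lambda$ and $H_{-\lambda}$ are mutually inverse. That is, $\int_tH_\lambda(x,t)H_{-\lambda}(t,y)=[x=y]$.
\end{lemma}

\begin{proof}
Let $N:1\to1$ be the white spider of phase $(0,0)$. By \ax{Colour}, $N=H_\lambda\circ H_\lambda=H_1\circ H_1$. By \ax{Times}, $H_{-\lambda}=H_\lambda\circ N$. Hence $H_\lambda\circ H_{-\lambda}=N\circ N=\id$ by \ax{Id}. The same holds with $-\lambda$ in place of $\lambda$.
\end{proof}

\begin{lemma}
\label{lem:const}
We have $\delta_a(s)\,e(q(s,w))=\delta_a(s)\,e(q(a,w))$ and $\int_s\delta_a(s)=1$.
\end{lemma}

\begin{proof}
The second equation is an instance of \ax{One}. For the first, apply \eqref{eq:subst} to each factor of $e(q)$ containing $s$. The grey phase on $s$ becomes $1$, by \ax{One}. For a box $H_c(s,w_j)$, where $c\neq0$, \ax{Colour} and lemma~\ref{lem:inverse} give
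\[\textstyle\int_v\delta_a(v)\,H_c(v,w_j)=\int_{t,v}G_{ac,0}(t)\,H_{-c}(t,v)\,H_c(v,w_j)=G_{ac,0}(w_j).\]
Thus the term $-c\,s\,w_j$ becomes $-c\,a\,w_j$. Collect these phases by \ax{Fusion}.
\end{proof}

\begin{lemma}
\label{lem:scale}
For $\lambda\neq0$, we have $\int_ye(q(y,w))=\int_ye(q(\lambda y,w))$.
\end{lemma}

\begin{proof}
The factors of $e(q(\lambda y,w))$ containing $y$ have the form $G_{\lambda a,\lambda^2b}(y)\prod_jH_{\lambda c_j}(y,w_j)$, where $a$, $b$ and $c_j\neq0$ do not depend on $\lambda$. By \ax{Times},
\[\textstyle H_{\lambda c_j}(y,w_j)=\int_{u_j,v_j}H_\lambda(y,u_j)\,H_1(u_j,v_j)\,H_{-c_j}(v_j,w_j).\]
Now $\lambda$ occurs only in $\int_yG_{\lambda a,\lambda^2b}(y)\prod_jH_\lambda(y,u_j)$. By \ax{Colour}, this is $W_{-a,b}(u_1,u_2,\dots)$ for every $\lambda$.
\end{proof}

\begin{lemma}
\label{lem:product}
We have
\[\textstyle H_0(x,y)=\int_uW(x,y,u)=1\qquad\text{and}\qquad H_c(x,x)=G_{0,-2c}(x).\]
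Consequently $e(q)\,e(q')=e(q+q')$, and $H_c(x,y)=e(-c\,xy)$ for every $c$, even when $x$ and $y$ are the same variable.
\end{lemma}

\begin{proof}
By \ax{Colour}, $\int_uH_1(t,u)=\delta_0(t)$. Using \ax{Box} with $c=0$, then \ax{Colour}, then lemma~\ref{lem:const},
\[\textstyle H_0(x,y)=\int_uW(x,y,u)=\int_t\delta_0(t)\,H_1(t,x)\,H_1(t,y)=1.\]
Next, \ax{Box}, \ax{Colour} and \ax{Plus} give $H_c(x,x)=G_{0,2c}(x)\,J$, where
\[\textstyle J=\int_{t,u}H_2(t,x)\,H_1(t,u)\,G_{0,-c}(u).\]
It suffices to show that $J=G_{0,-4c}(x)$. If $2=0$ in $\K$, then $J=\int_u\delta_0(u)G_{0,-c}(u)=1$, as required. Otherwise, use lemma~\ref{lem:scale} to replace $t$ by $t/2$ and $u$ by $-2u$. By lemma~\ref{lem:inverse},
\[\textstyle J=\int_{t,u}H_1(t,x)\,H_{-1}(t,u)\,G_{0,-4c}(u)=G_{0,-4c}(x).\]
The consequences follow from \ax{Fusion}, \ax{Plus} and $x\,x=2x^{[2]}$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:form}]
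Write the state as a formula. Expand the white spiders by \ax{Colour} and the atoms $[x=y]$ by lemma~\ref{lem:inverse}. Only grey phases and boxes remain. Move all binders to the front, and multiply the factors by lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:change}]
By lemma~\ref{lem:scale}, we may assume $\lambda=1$.

Suppose first that $q$ is homogeneous, and let $x$ be one of the variables $w$. We claim that
\begin{equation}
\label{eq:shear}
\textstyle\int_ye(q(y,w))=\int_ve(q(-x-v,\,w)).
\end{equation}
Insert the factor $1=\int_vW(x,v,y)$ on the left, by lemma~\ref{lem:product}. Then apply \eqref{eq:subst} to each factor of $e(q)$ containing $y$. There are two kinds. For the phase $G_{0,b}(y)=e(b\,y^{[2]})$, \ax{Box} with $c=-b$ gives
\[\textstyle\int_uW(x,v,u)\,G_{0,b}(u)=G_{0,b}(x)\,G_{0,b}(v)\,H_{-b}(x,v)=e\big(b\,(-x-v)^{[2]}\big).\]
For a box $H_c(y,w_j)=e(-c\,y\,w_j)$, expand $W$ by \ax{Colour} with boxes $H_{-c}$ and use lemma~\ref{lem:inverse}:
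\[\textstyle\int_uW(x,v,u)\,H_c(u,w_j)=H_{-c}(w_j,x)\,H_{-c}(w_j,v)=e\big(-c\,(-x-v)\,w_j\big).\]
In both cases $y$ has been replaced by $-x-v$. It now occurs only in $W(x,v,y)$, and $\int_yW(x,v,y)=1$. Multiplying the remaining factors by lemma~\ref{lem:product} proves \eqref{eq:shear}.

For $\mu\neq0$, rescale before and after applying \eqref{eq:shear}:
\[\textstyle\int_ye(q(y,w))=\int_ye(q(-\mu y,w))=\int_ve(q(\mu x+\mu v,w))=\int_ve(q(v+\mu x,w)).\]
Repeating this proves the proposition for homogeneous $q$ and linear $\ell$.

In general, take a new variable $s$. Multiply the linear terms of $q$ and the constant term of $\ell$ by $s$, obtaining a homogeneous $\tilde q$ and a linear $\tilde\ell$. We have shown that
\[\textstyle\int_ye(\tilde q(y,w,s))=\int_ye(\tilde q(y+\tilde\ell(w,s),w,s)).\]
Multiply by $\delta_1(s)$ and bind $s$. By lemma~\ref{lem:const}, this sets $s=1$ on both sides.
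\end{proof}

\subsection{Proofs of section~\ref{ssec:complete}}

\begin{proof}[Proof of proposition~\ref{prop:elim}]
Write $D$ as in proposition~\ref{prop:form}. It suffices to show that, if there is a bound variable $y$, the number of bound variables can be reduced. Write
\[q=b\,y^{[2]}+y\,\ell+r,\]
where the affine form $\ell$ and the quadratic expression $r$ do not contain $y$.
\begin{enumerate}
\item Suppose $b\neq0$. Replace $y$ by $y-\ell/b$, using proposition~\ref{prop:change}. Then $q$ becomes $b\,y^{[2]}+r-\ell^{[2]}/b$. The scalar $\int_yG_{0,b}(y)$ splits off, and equals $1$ by \ax{One}.
\item Suppose $b=0$ and $\ell=cu+\ell'$, where $u$ is bound, $c\neq0$, and $\ell'$ does not contain $u$. Replace $u$ by $-(u+\ell')/c$, so that $\ell$ becomes $-u$. Now $y$ occurs only in $\int_yH_1(y,u)=\delta_0(u)$, and lemma~\ref{lem:const} removes $u$ as well.
\item Otherwise $b=0$ and $\ell$ involves only outputs. Since $\ell=\partial_yq$, equation~\eqref{eq:stat} shows that $\ell$ vanishes at the position of every point of $\sem D$. By hypothesis these positions fill $\K^n$, so $\ell=0$. Thus $y$ does not occur, and $\int_y1=1$ by \ax{One}.\qedhere
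\end{enumerate}
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:chart}]
Let $L_0$ be the direction space of $L$, and regard the coordinates as linear forms on $L_0$. Choose $I$ so that $(x_i)_{i\in I}$ is a basis of the span of $x_1,\dots,x_n$.

Suppose that $p\in L_0$ has $x_i(p)=0$ for $i\in I$ and $z_j(p)=0$ for $j\notin I$. Then all positions of $p$ vanish. For every $p'\in L_0$ we therefore have
\[\textstyle0=\omega(p,p')=\sum_{i\in I}z_i(p)\,x_i(p').\]
By independence, $z_i(p)=0$ for $i\in I$, and so $p=0$. As $\dim L_0=n$, the coordinates $(x_i)_{i\in I}$ and $(z_j)_{j\notin I}$ together map $L$ bijectively onto $\K^n$.

Let $F$ apply $H_1$ to the wires outside $I$. It turns these coordinates into the positions, so $\sem F\circ L$ is the graph of an affine map $x\mapsto Sx+a$. This graph is Lagrangian, so $Sx\cdot x'=x\cdot Sx'$ for all $x,x'$. Hence $S$ is symmetric.
\end{proof}

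\begin{proof}[Proof of proposition~\ref{prop:empty}]
Write $D=\int_ye(q(x,y))$ with $q=(S,a)$. By \eqref{eq:stat}, the affine forms $\partial_{y_i}q$ have no common zero $(x,y)$. So some linear combination $\sum_iv_i\,\partial_{y_i}q$ is the constant $-1$. Extending $v$ by zero on the outputs, this says that $Sv=0$ and $a\cdot v=-1$. For a new variable $s$, it follows that $q(x,y+sv)=q(x,y)-s$.

Apply \ax{One}, and then proposition~\ref{prop:change} to each $y_i$:
\[\textstyle D=\int_s\int_ye(q(x,y))=\int_s\int_ye(q(x,y+sv))=O\cdot\int_ye(q(x,y)).\]
In the presence of $O$, \ax{Zero} lets us insert or delete a factor $\delta_0(u)$ for any variable $u$. Insert one for every variable, apply lemma~\ref{lem:const}, and delete them again. This gives $O\,e(q)=O$. Hence $D=\int_yO=O$ by \ax{One}.
\end{proof}

\subsection{Proof of section~\ref{sec:coiso}}

\begin{proof}[Proof of theorem~\ref{thm:coiso}]
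An isometry is a total relation, so the new equations are sound. Also $\sem{d^\T}$ is the converse of $\sem d$. It remains to prove bijectivity on states.

Any state can be written $D=(\id_n\otimes d^{\otimes k})\circ P$, with $P:0\to n+k$ in $\GSA$. Then $\sem D$ is the projection of $\sem P$ to the first $n$ wires. Put $g=G_{0,0}$, which is an isometry $0\to1$ by \ax{One}. If $\sem D$ is empty, then $P=O\otimes g^{\otimes(n+k)}$ by proposition~\ref{prop:empty}, and so $D=O\otimes g^{\otimes n}$.

Now let $C\subseteq\K^{2n}$ be nonempty and coisotropic. Translate $C$ to the origin, and extend a basis of the isotropic space $C^\omega$ to a symplectic basis. This gives an affine symplectomorphism carrying $C$ to
\[C_m=\{z_1=\dots=z_m=0\},\qquad m=\dim C^\omega.\]
By theorem~\ref{thm:main}, it is the interpretation of an invertible diagram. We may therefore assume $C=C_m$. The state $D_m=g^{\otimes m}\otimes(d^\T)^{\otimes(n-m)}$ has semantics $C_m$, and we show that it is the only one.

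Suppose $\sem D=C_m$. The direction space of $\sem P$ is Lagrangian and lies in $C_m\times\K^{2k}$. It therefore contains the symplectic complement of that space, which is spanned by the axes $x_1,\dots,x_m$. So $\sem P=\sem g^{\otimes m}\otimes L'$, where $L'$ is Lagrangian and projects onto $\K^{2(n-m)}$. By theorem~\ref{thm:main}, $P$ is the tensor product of $g^{\otimes m}$ with the bent form of a diagram $V:n-m\to k$ whose semantics is total.

A total Lagrangian relation is injective. Indeed, if it contains $(p,r)$ and $(p',r)$, then $(p-p',0)$ lies in its direction space. By totality, $p-p'$ is then orthogonal to the whole source space, so $p=p'$. Being total and injective, $\sem V$ is an isometry, and hence so is $V$ by theorem~\ref{thm:main}. Thus $d^{\otimes k}\circ V=d^{\otimes(n-m)}$, and $D=D_m$.

For the linear versions, use corollary~\ref{cor:linear} and omit the translation and the empty case.
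\end{proof}

\end{document}
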